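\documentclass[aps,prl,onecolumn,amsmath,amssymb,10pt]{revtex4-1}

\def\geq{\geqslant}
\def\leq{\leqslant}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}
\title{Coupled minimal models with any finite symmetry group and only Virasoro currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weakly coupled fixed points of $N$ minimal models $\mathcal{M}_m$ are candidates for compact unitary CFTs with $c>1$ and no extended chiral algebra. They have been found for particular symmetry groups, and the absence of extra currents has been checked for the $S_N$ symmetric ones up to spin 10. We remove both restrictions within the $1/m$ expansion. We show that every finite group, including each of the 26 sporadic groups, is the exact permutation symmetry of infinitely many real, fully coupled fixed points. These are isolated in the space of all couplings and persist to all orders in $1/m$. We then determine, for any real fully coupled fixed point and at every spin, which currents stay conserved at leading order. Only the Virasoro algebra survives, unless the interactions generate a root system of type $D_N$, $E_7$ or $E_8$, in which case the corresponding $W$-algebra does. The new fixed points and the $S_N$ symmetric ones with $N\geq5$ are of the first kind. The known $\mathrm{PSL}_2(7)$ fixed point is of type $E_7$.
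\end{abstract}
\maketitle

{\bf Introduction.}
A typical compact unitary conformal field theory (CFT) in two dimensions with $c>1$ is expected to have no conserved currents beyond those built from the stress tensor. Such a theory is irrational, and the usual algebraic constructions do not reach it. The best studied candidates are instead endpoints of RG flows. Coupled Potts models \cite{DJLP} are the classic example. They are strongly coupled and are being approached numerically \cite{KPV}. Antunes and Behan \cite{AB1} studied a weakly coupled alternative, in which $N$ minimal models $\mathcal{M}_m$ interact four at a time and Zamolodchikov's $1/m$ expansion \cite{Zam87} applies. At the $S_N$ symmetric fixed points with $N\geq5$, their computer searches showed that the extra singlet currents are broken up to spin 10 \cite{AB1}, as are the non-singlet currents below spin 10 \cite{AB2}.

Antunes and Suchel \cite{AS} enlarged this family by solving the one-loop equations with a subgroup $H\subset S_N$ imposed. They found real solutions for several partition preserving groups and three groups of Lie type, and complex solutions for one sporadic group, $M_{22}$. They left the currents of these theories for future work. Two questions remain: \textit{Which finite groups are symmetries of real fixed points, and which currents survive when the spin is unrestricted?}

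The first question has recent analogues. For scalars in $d=4-\epsilon$, Beem \cite{Beem} answered a question of Rychkov and Stergiou \cite{RS} by constructing fixed points with only $\mathbb{Z}_2$ symmetry. He closed the beta functions on a small ansatz using combinatorial regularity in place of symmetry. The fate of those solutions beyond two loops was left open. Dong, Ren and Wang \cite{DRW} realized every finite group as the automorphism group of a rational holomorphic vertex algebra, with tensor factors attached to the edges of a graph.

Here we answer both questions in large $m$ perturbation theory. As in \cite{Beem} we rely on regularity, and as in \cite{DRW} we place the copies on the edges of a graph. The main work is to show that the resulting solutions have no zero modes, so that higher loops cannot destroy them. For the second question we write the conserved currents as a joint kernel of screening charges, a familiar description of $W$-algebras \cite{FF}, and compute this kernel at all spins. This establishes, spin by spin, the lifting conjectured in \cite{AB1,AB2}.

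{\bf The setup.}
We follow \cite{AS} and deform $N\geq4$ copies of the diagonal unitary model $\mathcal{M}_m$ by
\begin{equation}
\delta S=\int d^2x\Big(\sum_i g_i\,\epsilon_i+\sum_A g_A\,\sigma_A\Big)\,,\qquad
\epsilon_i=\phi^{(i)}_{(1,3)}\,,\qquad \sigma_A=\prod_{i\in A}\phi^{(i)}_{(1,2)}\,,
\end{equation}
where $A$ runs over quadruplets, i.e.\ four-element subsets of $\{1,\dots,N\}$. Since $h_{(1,s)}\to(s-1)^2/4$, these are all the nearly marginal scalars in the closed sector of $(1,s)$ operators. Strictly relevant couplings are tuned away, as in \cite{AB1}. The one-loop beta functions are \cite{AS}
\begin{equation}
\label{beta}
\beta_i=\frac{4}{m}g_i-\frac{4\pi}{\sqrt3}g_i^2-\frac{\sqrt3\pi}{2}\sum_{A\ni i}g_A^2\,,\qquad
\beta_A=\frac{6}{m}g_A-\sqrt3\pi g_A\sum_{i\in A}g_i-2\pi\!\!\sum_{B\triangle C=A}\!\!g_Bg_C\,.
\end{equation}
The last sum is over unordered pairs of quadruplets with symmetric difference $A$. Setting
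\begin{equation}
g_i=\frac{\sqrt3}{2\pi m}(1+x_i)\,,\qquad g_A=\frac{y_A}{\pi m}\,,
\end{equation}
the fixed point equations become
\begin{equation}
\label{fp}
x_i^2+\frac12\sum_{A\ni i}y_A^2=1\,,\qquad 3y_A\sum_{i\in A}x_i+4\!\!\sum_{B\triangle C=A}\!\!y_By_C=0\,.
\end{equation}
Real solutions give unitary theories. The \textit{support} of a solution is the set of quadruplets with $y_A\neq0$. A solution is \textit{fully coupled} if the copies cannot be split into two non-empty sets with each supported quadruplet inside one of them. As in \cite{AS}, its symmetry $H$ is the subgroup of $S_N$ that preserves the couplings.

All field theory statements below refer to the usual formal expansion in $1/m$, at fixed $N$ and fixed operator labels. In this expansion the full beta function has the form
\begin{equation}
\label{allorders}
m^2\beta=B_0(x,y)+m^{-1}B_1(x,y)+m^{-2}B_2(x,y)+\dots\,,
\end{equation}
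where $B_0$ is given by \eqref{beta}. The $B_p$ are real polynomials, covariant under permutations of the copies and under the sign flips $\phi^{(i)}_{(1,2)}\to-\phi^{(i)}_{(1,2)}$. We will not need their explicit form.

We will use three classical results. All graphs are finite and have no loops or multiple edges.

\medskip
\textbf{Theorem 1} (Frucht, Sabidussi \cite{Sab}): \textit{For every non-trivial finite group $H$ and every $k\geq3$, there are infinitely many connected $k$-regular graphs $\Gamma$ with $\Aut\,\Gamma\cong H$.}

\medskip
\textbf{Theorem 2} (Bollob\'as, Wormald \cite{Bol}): \textit{For fixed $k\geq3$, the number of isomorphism classes of $k$-regular graphs with $n$ vertices and $N=nk/2$ edges is asymptotic to}
\begin{equation}
\label{count}
e^{-(k^2-1)/4}\,\frac{(2N)!}{2^N\,N!\,(k!)^n\,n!}\,.
\end{equation}
\textit{Almost all of these graphs are connected and have trivial automorphism group.}
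\medskip

For the third result, let $\mathcal{F}$ be the zero momentum Fock space of $N$ chiral bosons $X_i$, normalized so that $e^{i\alpha\cdot X}$ has weight $\alpha^2/2$. For $\alpha^2=2$ we write $Q_\alpha=\oint\frac{dz}{2\pi i}\,e^{i\alpha\cdot X(z)}$.

\medskip
\textbf{Theorem 3} (Frenkel--Kac, Segal \cite{FKS}): \textit{Let $\mathfrak{g}$ be a simply laced simple Lie algebra of rank $N$. The Fock spaces with momenta in its root lattice add up to the level one vacuum module of $\mathfrak{g}$. The subspace of zero $\mathfrak{g}$-weight is $\mathcal{F}$, and the root generators $E_\alpha$ act as $Q_\alpha$ up to signs.}
\medskip

{\bf Fixed points from regular graphs.}
Let $\Gamma$ be a connected $k$-regular graph with $k\geq6$, and place one minimal model on each of its $N$ edges. The \textit{star} $E_v$ of a vertex $v$ is the set of $k$ edges that end on it. Two different stars share at most one edge. We take $x_i=x$ for all $i$, $y_A=y$ if $A$ lies in a star, and $y_A=0$ otherwise.

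If $B$ and $C$ are supported and $B\triangle C$ is a quadruplet, then $B$ and $C$ share two edges. They therefore lie in the same star, and so does $B\triangle C$. Hence \eqref{fp} holds trivially for unsupported $A$. A supported $A$ arises from $3\binom{k-4}{2}$ pairs $\{B,C\}$, and each edge belongs to $2\binom{k-1}{3}$ supported quadruplets. The remaining equations are thus solved by
\begin{equation}
\label{graphsol}
x=-\mu y\,,\qquad y=\pm\left[\mu^2+\binom{k-1}{3}\right]^{-1/2},\qquad \mu\equiv\binom{k-4}{2}\,.
\end{equation}
Both solutions are real, and they are fully coupled because $\Gamma$ is connected.

No symmetry protects this ansatz, and one-loop solutions can disappear at two loops, as happens for $N=4$ \cite{AS}. The following statement excludes this.

\medskip
(I) \textit{For $k\geq18$, the stability matrix of \eqref{graphsol} in the space of all $N+\binom N4$ couplings is invertible. Each solution extends uniquely to a real fixed point to all orders in $1/m$, whose symmetry is exactly $\Aut\,\Gamma$.}
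\medskip

Invertibility is proved in Appendix A. Given this, write $z=(x_i,y_A)=z_0+z_1/m+\dots$ in \eqref{allorders}. The equation at order $m^{-p}$ sets $B_0'(z_0)z_p$ equal to a real polynomial in $z_0,\dots,z_{p-1}$, so it has a unique solution, which is real. By covariance and uniqueness, any symmetry of $z_0$ preserves the whole series. Conversely, a symmetry of the series preserves its leading term.

It remains to find the symmetry of $z_0$. Suppose that all quadruplets in some set of at least four edges are supported. Two supported quadruplets with three common edges lie in the same star, so the whole set lies in one star. The stars are therefore the maximal sets with this property, and a permutation that preserves the support must permute them. Each edge is the intersection of the stars of its endpoints, so the permutation comes from a unique automorphism of $\Gamma$. Every automorphism clearly preserves $z_0$, which proves (I).

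Sign flips add nothing to this group beyond the overall flip, which preserves every coupling. Indeed, signs whose product is $+1$ on each quadruplet of a star are constant on that star, and hence on all of $\Gamma$.

Table \ref{tab:mathieu} lists three Mathieu examples. For $M_{24}$ the vertices are the 759 octads of the Golay code, joined when they are disjoint. The other two graphs are the rank 3 strongly regular graphs with parameters $(176,70,18,34)$ and $(253,112,36,60)$. In each case $H$ is the full automorphism group and is transitive on edges \cite{Graphs}, so all copies are equivalent.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$H$ & vertices & $k$ & $N$ & $-x/y$ & $1/y^2$\\
\hline
$M_{22}$ & 176 & 70 & 6160 & 2145 & 4653419\\
\hline
$M_{23}$ & 253 & 112 & 14168 & 5778 & 33607099\\
\hline
$M_{24}$ & 759 & 30 & 11385 & 325 & 109279\\
\hline
\end{tabular}
\caption{Real fixed points with Mathieu symmetry.}
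\label{tab:mathieu}
\end{table}

{\bf Lifting of currents at all spins.}
We now consider an arbitrary real, fully coupled fixed point. The UV chiral algebra $\Vir^N$ is generated by the stress tensors $T_i$. Their sum generates the subalgebra $\widehat{\Vir}$, which is always conserved.

A current $W\in\Vir^N$ of spin $J$ acquires a divergence at first order in the couplings \cite{Zam89}. Up to an overall sign it is
\begin{equation}
\label{div}
\bar\partial W=\pi\sum_I g_I\,(Q_IW)\,\bar O_I+O(m^{-2})\,,\qquad Q_IW=\oint\frac{dz}{2\pi i}\,O_I(z)W(0)\,,
\end{equation}
where $O_I$ and $\bar O_I$ are the chiral halves of the deforming operators. Following \cite{AB1}, we obtain the anomalous dimension $\gamma=\Delta-J=2\bar h$ from $\|\bar L_{-1}W\|^2=2\bar h\|W\|^2$. The states $\bar O_I$ are orthonormal, so the anomalous dimension matrix is a sum of squares,
\begin{equation}
\label{gamma}
\langle W,\gamma W\rangle=\pi^2\sum_I g_I^2\,\|Q_IW\|^2+O(m^{-3})\,.
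\end{equation}
For real couplings there can be no cancellation. A current is therefore conserved at order $m^{-2}$ exactly when it is annihilated by each $Q_I$ that is switched on.

At fixed $J$, the norms in \eqref{gamma} are determined by Virasoro Ward identities and are continuous as $m\to\infty$. We may thus evaluate them in any unitary realization with $c=1$, $h_{(1,2)}=1/4$ and $h_{(1,3)}=1$ for each copy. We choose free bosons, with $T_i=-\frac12(\partial X_i)^2$ and $\Vir^N\subset\mathcal{F}$. Then $Q_I=Q_{\alpha_I}$, where
\begin{equation}
\alpha_i=\sqrt2\,e_i\,,\qquad \alpha_A=\frac{1}{\sqrt2}\sum_{i\in A}e_i\,,\qquad \alpha_A\cdot\alpha_B=\frac{|A\cap B|}{2}\,,
\end{equation}
and the $e_i$ are an orthonormal basis of $\mathbb{R}^N$. Each $Q_{\alpha_i}$ commutes with all the $T_j$, so the $\epsilon_i$ drop out of \eqref{gamma}.

As a check, take $W=\sum_i a_iT_i$, for which $\|W\|^2=\frac12\sum_ia_i^2$. The Ward identity gives $Q_AW=\sum_{i\in A}a_i(\frac14L_{-1}-L^i_{-1})\sigma_A$, whose squared norm is $\frac18\sum_{i<j\in A}(a_i-a_j)^2$. With $g_A^2=g_\sigma^2/\binom N4$ and $\sum_ia_i=0$ we find $\gamma=3\pi^2g_\sigma^2/(N-1)$, in agreement with \cite{AB1}. For general spin we have the following.

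\medskip
(II) \textit{Suppose that two supported quadruplets share an odd number of copies. Then, at every spin, the order $m^{-2}$ anomalous dimension matrix is strictly positive on the orthogonal complement of $\widehat{\Vir}$ in $\Vir^N$.}
\medskip

The proof has three steps. First we find the kernel of a single charge. For $\alpha^2=2$, factor $\mathcal{F}=\mathcal{F}_\alpha\otimes\mathcal{F}_{\alpha^\perp}$, and let $\Vir_\alpha\subset\mathcal{F}_\alpha$ be generated by the stress tensor of the boson along $\alpha$. By \textbf{Theorem 3} for $\mathfrak{su}(2)$, the kernel of $Q_\alpha$ in $\mathcal{F}_\alpha$ consists of the singlets in the level one vacuum module. Subtracting the states of charge one from those of charge zero, their character is $(1-q)/\prod_{p\geq1}(1-q^p)$. This is also the character of $\Vir_\alpha$, which lies in the kernel. Hence
\begin{equation}
\label{kernel}
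\ker Q_\alpha=\Vir_\alpha\otimes\mathcal{F}_{\alpha^\perp}\,.
\end{equation}
In particular, the $Q_{\alpha_i}$ cut out exactly $\Vir^N$. The currents conserved at order $m^{-2}$ therefore form the space
\begin{equation}
\mathcal{W}=\bigcap_{\alpha\in R}\ker Q_\alpha\subset\mathcal{F}\,,\qquad R=\{\alpha_1,\dots,\alpha_N\}\cup\{\alpha_A: y_A\neq0\}\,.
\end{equation}
The set $R$ spans $\mathbb{R}^N$. Since the fixed point is fully coupled, $R$ cannot be split into two non-empty orthogonal subsets.

Second, we show that $\mathcal{W}$ consists of $SO(N)$ singlets. The group $O(N)$ acts continuously on each level of $\mathcal{F}$, and by \eqref{kernel} the reflection $s_\alpha$ acts trivially on $\ker Q_\alpha$. Every element of $\mathcal{W}$ is then fixed by the closure $\mathcal{G}$ of the group generated by the $s_\alpha$ with $\alpha\in R$. That $\mathcal{G}\supset SO(N)$ is an instance of a known property of reflection groups \cite{EP}, and the argument is short.

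If $|A\cap B|$ is 1 or 3, the angle $\vartheta$ between $\alpha_A$ and $\alpha_B$ has $2\cos\vartheta=\frac12$ or $\frac32$. Neither number is an algebraic integer, so $\vartheta/\pi$ is irrational. The powers of $s_{\alpha_A}s_{\alpha_B}$ are then dense in the rotations of the plane spanned by these two vectors. Now suppose that $SO(U)\subset\mathcal{G}$ for a proper subspace $U$ containing this plane. By the two properties of $R$ above, some $\alpha\in R$ lies neither in $U$ nor in $U^\perp$. Then $s_\alpha U$ is a hyperplane of $U'=U+\mathbb{R}\alpha$ different from $U$, and the Lie algebra of $\mathcal{G}$ contains both $\mathfrak{so}(U)$ and $\mathfrak{so}(s_\alpha U)$. The quotient $\mathfrak{so}(U')/\mathfrak{so}(U)\cong U$ is an irreducible real representation of $\mathfrak{so}(U)$, so this Lie algebra contains all of $\mathfrak{so}(U')$. By induction, $SO(N)\subset\mathcal{G}$.

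Third, an $SO(N)$ singlet in $\ker Q_{\alpha_1}$ belongs to $\widehat{\Vir}$. We prove this in Appendix B. It follows that $\mathcal{W}=\widehat{\Vir}$, which is (II).

The hypothesis of (II) holds whenever $N\geq5$ and all $y_A$ are non-zero. It thus covers the $S_N$ fixed points of \cite{AB1,AB2} for every $N\geq5$, every spin and every representation of $S_N$. It also holds for the $\mathrm{PSL}_2(11)$ solutions of \cite{AS}.

{\bf The ADE exceptions.}
The hypothesis of (II) cannot be dropped. The remaining cases are described by the next statement.

\medskip
(III) \textit{Suppose that any two supported quadruplets share an even number of copies. Then $R$ generates the root lattice of $\mathfrak{g}=D_N$ with $N$ even, $E_7$ or $E_8$. The currents conserved at order $m^{-2}$ are exactly the $\mathfrak{g}$ singlets in the level one vacuum module.}
\medskip

Indeed, all inner products in $R$ are now integers. The lattice $\Lambda$ generated by $R$ is then integral, indecomposable and generated by vectors with $\alpha^2=2$. Such a lattice is the root lattice of a simple algebra $\mathfrak{g}$ of type ADE, whose roots are all the lattice vectors with $\alpha^2=2$ \cite{CS}. The Weyl group contains $\prod_is_{\alpha_i}=-1$, which for rank $N\geq4$ leaves only the algebras listed.

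By \textbf{Theorem 3}, an element of $\mathcal{W}$ has zero weight and is annihilated by $E_\alpha$ for $\alpha\in R$. It is then also annihilated by $E_{-\alpha}$. The subalgebra generated by these $E_{\pm\alpha}$ is simply laced with root lattice $\Lambda$, so it equals $\mathfrak{g}$. Conversely, every $\mathfrak{g}$ singlet lies in $\mathcal{F}$ and is annihilated by all the $Q_\alpha$. This proves (III).

The singlets form the Casimir algebra $W(\mathfrak{g})$ at $c=N$. The spins of its generators are the degrees of the Casimir invariants of $\mathfrak{g}$ \cite{BS}. All three types occur, as can be checked by substituting the entries of Table \ref{tab:ade} in \eqref{fp}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\mathfrak{g}$ & support & $-x/y$ & $y^2$ & spins of generators\\
\hline
$D_N$ & unions of two pairs $\{2i-1,2i\}$ & $(N-4)/6$ & $36/(N^2+N-2)$ & $2,4,\dots,2N-2$ and $N$\\
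\hline
$E_7$ & complements of the 7 lines of the Fano plane & 1 & $1/3$ & $2,6,8,10,12,14,18$\\
\hline
$E_8$ & the 14 affine planes of $\mathbb{F}_2^3$ & 2 & $2/15$ & $2,8,12,14,18,20,24,30$\\
\hline
\end{tabular}
\caption{One-loop fixed points with extra currents at order $m^{-2}$.}
\label{tab:ade}
\end{table}

The first row is the closed form solution in Appendix E of \cite{AS}, and the second is their $\mathrm{PSL}_2(7)$ fixed point. Whether these theories have only Virasoro symmetry can therefore be decided only at higher orders. The case $D_4$ accounts for the spin 6 current found for $N=4$ in \cite{AB1}. The relation between four coupled minimal models and $D_4$ goes back to \cite{LLM}.

{\bf Results for a general finite group.}
We can now combine the two halves of the paper.

\medskip
(IV) \textit{For every finite group $H$ there are infinitely many $N$ that admit a real, fully coupled, isolated fixed point with symmetry exactly $H$, to all orders in $1/m$. At this fixed point every UV current outside $\widehat{\Vir}$, of any spin, is broken at order $m^{-2}$.}
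\medskip

To see this, take a connected 18-regular graph with $\Aut\,\Gamma\cong H$ from \textbf{Theorem 1}, or from \textbf{Theorem 2} if $H$ is trivial. Statement (I) gives the fixed point, with $y=\pm1/\sqrt{8961}$ and $x=-91y$ at leading order. Any star contains two quadruplets with three common edges, so (II) applies.

This includes all groups of Lie type and all sporadic groups, the Monster among them. It also includes the alternating groups. There is no conflict with the enhancement of $A_N$ to $S_N$ shown in \cite{AS}, which concerns the defining action on $N$ points.

The UV theory also contains operators that are not currents but whose twist vanishes as $m\to\infty$. Appendix C shows that none of them becomes a current at these fixed points.

Finally, the proof of (I) reconstructs $\Gamma$ from the support, so non-isomorphic graphs give solutions that are not related by permutations or sign flips. Stirling's formula applied to \eqref{count} then gives the following count.

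\medskip
(V) \textit{For each fixed $k\geq18$ and $N=nk/2\to\infty$, there are at least $N^{(1-2/k)N}e^{-O(N)}$ inequivalent fixed points with the properties in} (IV) \textit{and trivial $H$.}
\medskip

{\bf Discussion.}
In the large $m$ expansion, the RG equations place no restriction on the finite symmetry group of coupled minimal models. The currents that survive at leading order are fixed by the parities of the overlaps between interactions.

These results are perturbative. We have not shown that the series in $1/m$ defines a CFT at finite $m$. Our bounds on anomalous dimensions are not uniform in the spin, so they do not prove irrationality or a twist gap at any fixed $m$. A natural next step is to look for a spin independent lower bound on the non-zero spectrum of $\sum_Ay_A^2\,Q_A^\dagger Q_A$.

We have made no attempt to minimize $N$, and the threshold $k\geq18$ reflects the estimates of Appendix A. It would be interesting to find the smallest $N$ for a given sporadic group, and to determine whether the $W$-currents of Table \ref{tab:ade} are broken at higher orders.

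\appendix

\begin{center}
\textbf{Appendix A: invertibility of the stability matrix}
\end{center}

By \eqref{beta}, the matrix $\Omega=-m\,\partial\beta/\partial g$ is symmetric, and its non-zero entries are
\begin{equation}
\Omega_{ii}=4x_i\,,\qquad \Omega_{iA}=\sqrt3\,y_A\ \ (i\in A)\,,\qquad \Omega_{AA}=\frac32\sum_{i\in A}x_i\,,\qquad \Omega_{AB}=2y_{A\triangle B}\ \ (|A\cap B|=2)\,.
\end{equation}
It equals $B_0'$ up to an invertible diagonal factor. At the solution \eqref{graphsol},
\begin{equation}
\frac{\Omega}{y}=\begin{pmatrix}-4\mu&\sqrt3\,Z\\ \sqrt3\,Z^T&2(K-\lambda)\end{pmatrix},\qquad \lambda=3\mu=\frac32(k-4)(k-5)\,.
\end{equation}
Here $Z_{iA}=1$ if $A$ is supported and contains $i$, and $K_{AB}=1$ if $A\triangle B$ is a supported quadruplet. All other entries of $Z$ and $K$ vanish. We assume $k\geq18$ throughout.

We will use the following criterion: \textit{a real symmetric matrix $M$ whose quadratic form is positive definite on a subspace $V$ and negative definite on $V^\perp$ is invertible.} Indeed, suppose that $M(f_++f_-)=0$ with $f_+\in V$ and $f_-\in V^\perp$. Then $\langle f_+,Mf_+\rangle=-\langle f_+,Mf_-\rangle=\langle f_-,Mf_-\rangle$, which forces $f_\pm=0$.

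View a quadruplet $A$ as a subgraph of $\Gamma$ with four edges, in which $v$ has degree $|A\cap E_v|$. Write $K=\sum_vK_v$, where $K_v$ replaces two edges of $A$ at $v$ by two edges at $v$ that are not in $A$. A \textit{$p$-class at $v$} is the set of all quadruplets with $p$ edges in $E_v$ and a prescribed set of $4-p$ edges outside $E_v$. The matrix $K_v$ preserves each such class and vanishes on it if $p\leq1$. For $p\geq2$ it acts as the distance two matrix of the Johnson scheme $J(k,p)$, whose eigenvalues are \cite{Del}
\begin{equation}
\sum_{a=0}^2(-1)^a\binom ja\binom{p-j}{2-a}\binom{k-p-j}{2-a}\,,\qquad j=0,\dots,p\,.
\end{equation}
The $j=0$ eigenspace consists of the constant vectors. In order of increasing $j$, the eigenvalues are
\begin{equation}
\label{johnson}
\begin{aligned}
p=2:&\quad \tbinom{k-2}{2}\,,\quad -(k-3)\,,\quad 1\,;\\
p=3:&\quad \lambda+3(k-4)\,,\quad \theta\equiv\tfrac12(k-4)(k-9)\,,\quad 11-2k\,,\quad 3\,;\\
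p=4:&\quad 2\lambda\,,\quad \lambda-6(k-5)\,,\quad \tbinom{k-6}{2}-4(k-6)+1\,,\quad 24-3k\,,\quad 6\,.
\end{aligned}
\end{equation}
For $p=3,4$ the largest eigenvalue with $j\geq1$ is the one with $j=1$.

A supported quadruplet has one vertex of degree 4 and no vertex of degree 2 or 3. Hence $K$ does not mix supported and unsupported quadruplets, and $\Omega$ splits into two blocks.

\medskip
$\bullet$ \underline{The $\epsilon_i$ and the supported quadruplets}
\medskip

Eliminating the $\epsilon_i$ directions, we must show that the Schur complement
\begin{equation}
M=2(K-\lambda)+\frac{3}{4\mu}Z^TZ
\end{equation}
is invertible. Write $f=\sum_vf_v$, where $f_v$ lives on the quadruplets inside $E_v$. Let $V$ consist of the vectors for which each $f_v$ is constant. On $V$ we have $K=2\lambda$, so the form of $M$ is positive.

On $V^\perp$ each $f_v$ sums to zero. The restriction $Z_v$ of $Z$ to one star obeys $(Z_vZ_v^T)_{ij}=\binom{k-2}{3}\delta_{ij}+\binom{k-2}{2}$, so $\|Z_vf_v\|^2\leq\binom{k-2}{3}\|f_v\|^2$. Each edge lies in two stars, so $\|Zf\|^2\leq2\binom{k-2}{3}\|f\|^2$. Together with \eqref{johnson}, this gives
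\begin{equation}
\langle f,Mf\rangle\leq\left[-12(k-5)+\frac{(k-2)(k-3)}{2(k-5)}\right]\|f\|^2\,.
\end{equation}
The bracket is negative, so this block is invertible.

\medskip
$\bullet$ \underline{The unsupported quadruplets}
\medskip

Here we must show that $K-\lambda$ is invertible. Write $K=K^{(2)}+K^{(3)}$, where $K^{(p)}$ collects the action of all the $K_v$ on their $p$-classes. Let $b(A)$ and $t(A)$ count the vertices of degree 2 and 3 in $A$, and regard $b$ and $t$ as diagonal matrices. Then $A$ belongs to exactly $b(A)$ 2-classes and $t(A)$ 3-classes. Two vertices of degree 3 would need at least five edges, so $t\leq1$ and the 3-classes are disjoint. The degrees add up to 8, so $b\leq4$, and $b\leq2$ when $t=1$.

Let $V$ be spanned by the indicator vectors of the 3-classes. By \eqref{johnson}, $K^{(3)}=\lambda+3(k-4)$ on $V$, while $K^{(2)}\geq-(k-3)\,b$ on the whole block. For $f\in V$ we therefore have
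\begin{equation}
\langle f,(K-\lambda)f\rangle\geq\big[3(k-4)-2(k-3)\big]\|f\|^2=(k-6)\|f\|^2\,.
\end{equation}

On $V^\perp$, the eigenvalues \eqref{johnson} give the inequalities of quadratic forms
\begin{equation}
K^{(3)}\leq\theta\,t\,,\qquad K^{(2)}\leq b+\kappa\sum_{\mathcal{C}}\Pi_{\mathcal{C}}\,,\qquad \kappa=\binom{k-2}{2}-1=\frac12(k-1)(k-4)\,.
\end{equation}
The sum is over all 2-classes, and $\Pi_{\mathcal{C}}$ is the orthogonal projector on the indicator vector of $\mathcal{C}$. Define the positive weight $w=\lambda-\theta t-b$, and let $\langle\cdot\rangle_{\mathcal{C}}$ denote the uniform average over $\mathcal{C}$. By the Cauchy--Schwarz inequality,
\begin{equation}
\langle f,\Pi_{\mathcal{C}}f\rangle=\frac{1}{|\mathcal{C}|}\Big(\sum_{A\in\mathcal{C}}f_A\Big)^2\leq\Big\langle\frac bw\Big\rangle_{\mathcal{C}}\,\sum_{A\in\mathcal{C}}\frac{w(A)}{b(A)}f_A^2\,.
\end{equation}
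Since $A$ lies in $b(A)$ classes, summing over $\mathcal{C}$ gives, for $f\in V^\perp$,
\begin{equation}
\label{neg}
\langle f,(K-\lambda)f\rangle\leq\Big(\kappa\max_{\mathcal{C}}\Big\langle\frac bw\Big\rangle_{\mathcal{C}}-1\Big)\sum_Aw(A)f_A^2\,.
\end{equation}

It remains to bound the average. An element of a 2-class at $v$ consists of two fixed edges $e,e'$ that avoid $v$, together with the edges from $v$ to a pair of its $k$ neighbours. Call these two neighbours \textit{hit}. Any given vertex is hit with probability at most $2/k$. There are two cases.

\begin{itemize}
\item The edges $e,e'$ are disjoint. Then $t=0$ and $w\geq\lambda-4$. Also $b$ is one plus the number of hit endpoints of $e$ and $e'$, so $\langle b\rangle_{\mathcal{C}}\leq1+8/k\leq2+4/k$.
\item The edges $e,e'$ form a path. Let $s$ be the number of its two ends that are hit, so that $\langle s\rangle_{\mathcal{C}}\leq4/k$. If the middle vertex is not hit, then $t=0$, $b=2+s$ and $w\geq\lambda-4$. If it is hit, then $t=1$, $s\leq1$ and $b=1+s\leq\frac23(2+s)$, while $3\theta\leq\lambda$ gives $w\geq\lambda-\theta-2\geq\frac23(\lambda-4)$. Either way, $b/w\leq(2+s)/(\lambda-4)$.
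\end{itemize}

Hence $\langle b/w\rangle_{\mathcal{C}}\leq(2+4/k)/(\lambda-4)$ for every 2-class. The prefactor in \eqref{neg} is negative provided that
\begin{equation}
\lambda-4-\kappa\Big(2+\frac4k\Big)=\frac{k^2-21k+64}{2}-\frac8k>0\,.
\end{equation}
This expression equals $41/9$ at $k=18$ and increases from there. The second block is thus invertible, and so is $\Omega$.

\begin{center}
\textbf{Appendix B: rotation invariant currents}
\end{center}

We show that an $SO(N)$ invariant state $W\in\Vir_{\alpha_1}\otimes\mathcal{F}_{\alpha_1^\perp}$ belongs to $\widehat{\Vir}$.

The Fock space $\mathcal{F}$ is the ring of polynomials in the creation operators $u_{i,p}\equiv a^i_{-p-1}$, with $p\geq0$. Introduce a formal variable $\zeta$ and define
\begin{equation}
u_i(\zeta)=\sum_{p\geq0}u_{i,p}\,\zeta^p\,,\qquad \frac12u_i(\zeta)^2=\sum_{p\geq0}\tau_{i,p}\,\zeta^p\,,\qquad \hat\tau_p=\sum_i\tau_{i,p}\,.
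\end{equation}
We grade polynomials by their degree in the $u$'s, which rotations preserve. The Virasoro mode $L^i_{-p-2}$ acts as multiplication by $\tau_{i,p}$, plus terms that preserve the degree.

The polynomials $\tau_{1,p}$ and the variables $u_{j,p}$ with $j\geq2$ are algebraically independent, because $\tau_{1,p}$ involves $u_{1,p}$ while $\tau_{1,0},\dots,\tau_{1,p-1}$ do not. The space $\Vir_{\alpha_1}\otimes\mathcal{F}_{\alpha_1^\perp}$ is spanned by ordered monomials in the $L^1_{-p-2}$ and the $u_{j,p}$ with $j\geq2$, acting on the vacuum. Their top degree parts are the corresponding monomials in $\tau_{1,p}$ and $u_{j,p}$. These are linearly independent and cannot cancel. The top degree part $P$ of $W$ is therefore a polynomial in the same variables. Trading $\tau_{1,p}$ for $\hat\tau_p$, we can write
\begin{equation}
P=G(\hat\tau_p\,;\,u_{2,p},\dots,u_{N,p})\,,
\end{equation}
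where the arguments of $G$ are again algebraically independent. Like $W$, the polynomial $P$ is $SO(N)$ invariant.

Suppose that $G$ depends on some $u_{j,p}$ with $j\geq2$, and let $r$ be the largest such $p$ for this $j$. Define a derivation $D$ of $\mathcal{F}$ by
\begin{equation}
Du_j(\zeta)=\zeta^r u_1(\zeta)\,,\qquad Du_1(\zeta)=-\zeta^ru_j(\zeta)\,,\qquad Du_l(\zeta)=0\quad(l\neq1,j)\,.
\end{equation}
It annihilates every $\hat\tau_p$ and every $u_{j,p}$ with $p<r$, and it sends $u_{j,r}$ to $u_{1,0}$. Thus
\begin{equation}
DP=u_{1,0}\,\frac{\partial G}{\partial u_{j,r}}\neq0\,.
\end{equation}
On the other hand, $D$ commutes with rotations of the $(1,j)$ plane, so $DP$ is invariant under them. Being divisible by $u_{1,0}$, it is divisible by $u_{1,0}\cos\varphi+u_{j,0}\sin\varphi$ for every $\varphi$. This is a contradiction, since a non-zero polynomial has only finitely many linear factors up to scale.

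Hence $P$ is a polynomial in the $\hat\tau_p$ alone. It is then the top degree part of some $W'\in\widehat{\Vir}$. The difference $W-W'$ satisfies the same hypotheses as $W$ and has lower degree. By induction on the degree, $W\in\widehat{\Vir}$.

\begin{center}
\textbf{Appendix C: light operators outside the vacuum sector}
\end{center}

At fixed Kac labels, the states with $\bar h\to0$ as $m\to\infty$ are the products $\prod_i\phi^{(i)}_{(r_i,r_i)}$ and their holomorphic descendants. The deformation preserves the labels $r_i$, and the main text treats the sector with all $r_i=1$. We now derive the leading order bound
\begin{equation}
\label{light}
2\bar h\geq\sum_i x_i^2\,\frac{r_i^2-1}{2m^2}\,.
\end{equation}
We use two known facts. Normalized matrix elements have a finite limit as $m\to\infty$ at fixed labels \cite{RW}. The flow $\mathcal{M}_m\to\mathcal{M}_{m-1}$ takes $\phi_{(r,r)}$ to $\phi_{(r,r)}$ \cite{Zam87}.

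Let $W$ be a unit state in one of these sectors. The first order divergence \eqref{div} now has an extra term, because the undeformed $\bar L^i_{-1}W$ already has norm of order $1/m$. At this order,
\begin{equation}
\bar L_{-1}W=\sum_i\mathcal{D}_i(x_i)W+\sum_Ag_A\,\mathcal{D}_AW\,.
\end{equation}
The operator $\mathcal{D}_i(x_i)$ acts on copy $i$ only. It is the sum of the undeformed $\bar L_{-1}^i$ and the term linear in $g_i$. The operator $\mathcal{D}_A$ is the contribution of $\sigma_A$.

In the limit $m\to\infty$, the state $\mathcal{D}_iW$ carries antiholomorphic weight 1 in copy $i$, whereas $\mathcal{D}_AW$ carries weight $1/4$ in each copy of $A$. Both carry weight 0 in the other copies. All the terms are therefore orthogonal at leading order, and $\|\bar L_{-1}W\|^2\geq\sum_i\|\mathcal{D}_i(x_i)W\|^2$.

Since $\mathcal{D}_i$ is affine in $x_i$,
\begin{equation}
\mathcal{D}_i(x_i)=\frac{1-x_i}{2}\,\mathcal{D}_i(-1)+\frac{1+x_i}{2}\,\mathcal{D}_i(1)\,,
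\end{equation}
where $|x_i|\leq1$ by \eqref{fp}. The values $x_i=-1$ and $x_i=1$ are the single copy fixed points $\mathcal{M}_m$ and $\mathcal{M}_{m-1}$, and there $\mathcal{D}_i$ is the generator $\bar L_{-1}$ of that theory. Hence, at leading order,
\begin{equation}
\|\mathcal{D}_i(\pm1)W\|^2=2h_{(r_i,r_i)}=\frac{r_i^2-1}{2m^2}\,.
\end{equation}
The triangle inequality gives $\|\mathcal{D}_i(x_i)W\|^2\geq x_i^2(r_i^2-1)/(2m^2)$, and \eqref{light} follows.

The solutions \eqref{graphsol} have $x_i\neq0$ for all $i$, as do the interacting $S_N$ fixed points with $N\geq6$. At these fixed points every such state with some $r_i>1$ has positive twist at order $m^{-2}$, so it is not a conserved current.

\begin{thebibliography}{99}
\bibitem{DJLP} V. Dotsenko, J. L. Jacobsen, M.-A. Lewis and M. Picco, Nucl. Phys. B \textbf{546} (1999) 505 [cond-mat/9812227].
\bibitem{KPV} S. R. Kousvos, A. Piazza and A. Vichi, ``The Virasoro Bootstrap: from the $c\sim1$ desert to coupled Potts,'' arXiv:2611.03565.
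\bibitem{AB1} A. Antunes and C. Behan, Phys. Rev. Lett. \textbf{130} (2023) 071602 [arXiv:2211.16503].
\bibitem{Zam87} A. B. Zamolodchikov, Sov. J. Nucl. Phys. \textbf{46} (1987) 1090.
\bibitem{AB2} A. Antunes and C. Behan, SciPost Phys. \textbf{18} (2025) 132 [arXiv:2412.21107].
\bibitem{AS} A. Antunes and N. Suchel, ``Taxonomy of coupled minimal models from finite groups,'' arXiv:2512.23664.
\bibitem{Beem} C. Beem, ``Asymmetric multiscalar fixed points from equiangular tight frames,'' arXiv:2610.22923.
\bibitem{RS} S. Rychkov and A. Stergiou, SciPost Phys. \textbf{6} (2019) 008 [arXiv:1810.10541].
\bibitem{DRW} C. Dong, L. Ren and H. Wang, ``Finite groups as full automorphism groups of holomorphic vertex operator algebras,'' arXiv:2612.41424.
\bibitem{FF} B. Feigin and E. Frenkel, ``Integrals of motion and quantum groups,'' hep-th/9310022.
\bibitem{Sab} R. Frucht, Canad. J. Math. \textbf{1} (1949) 365; G. Sabidussi, Canad. J. Math. \textbf{9} (1957) 515.
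\bibitem{Bol} B. Bollob\'as, J. London Math. Soc. (2) \textbf{26} (1982) 201; N. C. Wormald, J. Combin. Theory B \textbf{31} (1981) 156.
\bibitem{FKS} I. B. Frenkel and V. G. Kac, Invent. Math. \textbf{62} (1980) 23; G. Segal, Commun. Math. Phys. \textbf{80} (1981) 301.
\bibitem{Graphs} A. E. Brouwer, A. M. Cohen and A. Neumaier, \textit{Distance-Regular Graphs}, Springer (1989), Sec.~11.4; A. E. Brouwer and H. Van Maldeghem, \textit{Strongly Regular Graphs}, Cambridge University Press (2022), Ch.~10.
\bibitem{Zam89} A. B. Zamolodchikov, Adv. Stud. Pure Math. \textbf{19} (1989) 641.
\bibitem{EP} M. L. Eaton and M. D. Perlman, ``Generating $O(n)$ with reflections,'' Pacific J. Math. \textbf{73} (1977) 73.
\bibitem{CS} J. H. Conway and N. J. A. Sloane, \textit{Sphere Packings, Lattices and Groups}, Springer (1999), Ch.~4.
\bibitem{BS} F. A. Bais, P. Bouwknegt, M. Surridge and K. Schoutens, Nucl. Phys. B \textbf{304} (1988) 348; P. Bouwknegt and K. Schoutens, Phys. Rept. \textbf{223} (1993) 183.
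\bibitem{LLM} A. LeClair, A. W. W. Ludwig and G. Mussardo, Nucl. Phys. B \textbf{512} (1998) 523 [hep-th/9707159].
\bibitem{Del} P. Delsarte, ``An algebraic approach to the association schemes of coding theory,'' Philips Res. Rep. Suppl. \textbf{10} (1973).
\bibitem{RW} D. Roggenkamp and K. Wendland, Commun. Math. Phys. \textbf{251} (2004) 589 [hep-th/0308143].
\end{thebibliography}
\end{document}
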